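\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\Q}{{\mathcal{Q}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\bone}{{\mathbf{1}}}
\newcommand{\ii}{{\mathrm{i}}}

\begin{document}

\title{Long self-dual MDS codes from the weights of binary quadratic residue codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-dual MDS code is an $[n,n/2,n/2+1]$ code that equals its Euclidean dual. A length $n$ is called admissible for $\gf(q)$, $q$ odd, if it is even and, when $q\equiv 3\pmod 4$, divisible by $4$. Which admissible lengths occur is a long-standing open problem. This paper treats long lengths. For every $\epsilon>0$ and all large $q\equiv\pm1\pmod 8$, primes included, every admissible length between $(1/4+\epsilon)q$ and $(3/4-\epsilon)q$ is shown to occur. For every odd square $q$, an explicit code is given for each even length between $5q^{3/4}$ and $q-5q^{3/4}$, so the proportion of even lengths up to $q+1$ that occur tends to $1$. The first result comes from a theorem on the weights of doubly transitive binary codes of rate one half.
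\end{abstract}

\section{Introduction: motivations, objectives and method}

An $[n,k,d]$ code over $\gf(q)$ is \emph{maximum distance separable} (MDS) if $d=n-k+1$. It is \emph{self-dual} if it coincides with its dual under the standard inner product. The parameters of a self-dual MDS code are fixed by its length, so the basic question is which lengths $n\le q+1$ occur.

Grassl and Gulliver \cite{GG08} answered this question for even $q$. Let $q$ be odd from now on. The length of a self-dual code is even, and is divisible by $4$ if $q\equiv3\pmod4$. We call such lengths \emph{admissible}. Most known self-dual MDS codes are generalized Reed--Solomon (GRS) codes, and the earlier results are of three kinds.
\begin{itemize}
\item \emph{Short lengths.} Jin and Xing \cite{JX17} obtained every even $n$ with $4^nn^2\le q$ for $q\equiv1\pmod4$. Li and Zhou \cite{LZ25} reached the admissible lengths $n=o(q^{1/4})$. For $q\equiv1\pmod 4$ they also found many codes with length somewhere between $\alpha q/2$ and $\alpha q$, for any fixed $0<\alpha<1$, but this length cannot be prescribed.
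\item \emph{Lengths tied to subgroups.} Evaluation sets built from cosets give lengths that depend on the divisors of $q-1$, $q$ and $q+1$ (see \cite{Yan19,ZF20}, and \cite{Liu26} for recent work on self-orthogonal codes).
\item \emph{Fields of square order.} The reported share of the even lengths has risen from about $25\%$ \cite{FLL19} to $34\%$ \cite{HFF21}, $57\%$ \cite{WLZ22} and $85\%$ \cite{MFFZG25}. The last figure is tabulated for particular fields.
\end{itemize}
We know of no earlier result that gives a positive proportion of the lengths above $q/4$ over prime fields. Nor do we know of a proof that the share tends to $100\%$ over fields of square order.

Our first objective is to obtain all admissible lengths between $(1/4+\epsilon)q$ and $(3/4-\epsilon)q$ for large $q\equiv\pm1\pmod8$. Our second objective is to construct almost all even lengths explicitly when $q$ is a square. Our third objective is to identify what prevents GRS codes from reaching the lengths just below $q$.

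The strategy loosely resembles that of Sun and Ding \cite{SD23}, who studied the extended codes of reversible MDS cyclic codes of length $q+1$. They trade the extra coordinate for the all-one vector in the dual. This turns their problem into one about the weights of an auxiliary augmented code, some of whose words they obtain from a subfield. We too pass to an auxiliary code of length $q+1$. We extend the evaluation domain by $\infty$, and let the all-one vector absorb the free sign in the criterion for self-duality. The auxiliary code is now binary, and each of its nonzero weights is the length of a self-dual MDS code. For square $q$ the words we need come from a subfield. For the other fields, the main work is to show that a prescribed weight occurs.

Section \ref{sec-pre} collects the tools, and Section \ref{sec-aux} introduces the auxiliary code. Section \ref{sec-weights} proves a general theorem on weights. Section \ref{sec-lengths} gives the self-dual MDS codes, and Section \ref{sec-final} concludes.

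\section{Preliminaries}\label{sec-pre}

Binary vectors indexed by a finite set $X$ are identified with subsets of $X$. Thus $u+v$ is the symmetric difference, $u*v$ is the intersection, $|u|$ is the weight, and $\bone=X$.

\subsection{Self-dual GRS codes}

Let $\chi$ be the quadratic character of $\gf(q)$, and let $\mathbb{P}=\gf(q)\cup\{\infty\}$. Put $v_x=(x,1)^T$ for $x\in\gf(q)$, $v_\infty=(1,0)^T$, and $[x,y]=\det(v_x,v_y)$. For $S\subseteq\mathbb{P}$ and $x\in\mathbb{P}$ define
$$
\psi_S(x)=\prod_{y\in S\setminus\{x\}}\chi([x,y]).
$$
Clearly $\psi_{S+T}=\psi_S\psi_T$. A GRS code of dimension $k$ on $S$ consists of the vectors $(\lambda_xf(x))_{x\in S}$ with $\deg f<k$. Here the $\lambda_x$ are fixed nonzero scalars, and $f(\infty)$ is the coefficient of $f$ in degree $k-1$. Every GRS code is MDS.

\begin{lemma}\label{lem-crit} \cite{JX17,Yan19,ZF20}
Let $S\subseteq\mathbb{P}$ be nonempty and of even size. There is a self-dual GRS code on $S$ if and only if $\psi_S$ is constant on $S$.
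\end{lemma}

\subsection{Doubly transitive codes and erasures}

A binary code is \emph{doubly transitive} if its permutation automorphism group is. Let $Z_p$ denote the random set that contains each coordinate independently with probability $p$. Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu and Urbanke proved that doubly transitive codes achieve capacity on the erasure channel under bitwise decoding. We need the following case.

\begin{lemma}\label{lem-cap} \cite{KKMPSU17}
Let $\mathcal{D}$ run through a sequence of doubly transitive binary linear codes whose lengths tend to infinity and whose rates tend to $1/2$. Let $x$ be a coordinate and fix $p<1/2$. Then the probability that some $W\in\mathcal{D}$ satisfies $x\in W\subseteq Z_p\cup\{x\}$ tends to $0$.
\end{lemma}

\subsection{Differencing and analytic rank}

The next lemma is the usual Cauchy--Schwarz argument of higher order Fourier analysis (see \cite{GT10}).

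\begin{lemma}\label{lem-cs}
Let $k\ge2$, and let $V_1,\ldots,V_k$ be subcodes of a binary linear code $V$. Let $c$ be uniform on a coset of $V$ and $u_l$ be uniform on $V_l$, all independent. For every real $\theta$ and every binary vector $a$,
$$
\left|\E\,(-1)^{a\cdot c}e^{\ii\theta|c|}\right|^{2^k}\le\E\exp\Big(\ii\theta(-2)^{k-1}\sum_{x\in u_1*\cdots*u_k}(-1)^{c_x}\Big).
$$
\end{lemma}

\begin{proof}
For any complex function $F$ on the coset,
$$
|\E_cF(c)|^2\le\E_c|\E_{u_l}F(c+u_l)|^2=\E_{c,u_l}F(c+u_l)\overline{F(c)}.
$$
Apply this for $l=1,\ldots,k$ in turn, using Jensen's inequality to square inside the average over the earlier $u_l$. The factor $(-1)^{a\cdot c}$ disappears after two steps. A difference in a direction $u$ with $u_x=0$ annihilates every function of $c_x$. If $u_x=1$, it sends $c_x\in\{0,1\}$ to $(-1)^{c_x}$, and $(-1)^{c_x}$ to $-2(-1)^{c_x}$. This gives the stated exponent.
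\end{proof}

For binary linear codes $U_1,\ldots,U_j$ of the same length, with $j\ge2$, put
$$
r(U_1,\ldots,U_j)=-\log_2\E\,(-1)^{|u_1*\cdots*u_j|},
$$
where the $u_l\in U_l$ are uniform and independent. This is the \emph{analytic rank} \cite{GW11} of the multilinear form $|u_1*\cdots*u_j|\bmod2$.

\begin{lemma}\label{lem-rank}
The function $r$ has the following properties.
\begin{enumerate}
\item It does not decrease when an argument is enlarged, and $0\le r(U_1,\ldots,U_j)\le\min_l\dim U_l$.
\item $r(U,U)=\dim U-\dim(U\cap U^\perp)$.
\item If $U=U_0\oplus\cdots\oplus U_L$, then $r(U,\ldots,U)\le\sum r(U_{l_1},\ldots,U_{l_j})$, where the sum is over $\{0,\ldots,L\}^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expectation equals the probability that $u_2*\cdots*u_j\in U_1^\perp$, and it is symmetric in the arguments. This gives 1) and 2). Lovett \cite{Lovett19} proved that the analytic rank of a sum of $j$-linear forms on a space is at most the sum of their analytic ranks. Expanding each argument along the direct sum then gives 3).
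\end{proof}

\section{The auxiliary binary code}\label{sec-aux}

In this section $q\equiv\pm1\pmod8$. Let $A$ be the $0$-$1$ matrix indexed by $\mathbb{P}$ with $A_{xy}=1$ exactly when $\chi([x,y])=-1$. Then $\psi_S(x)=(-1)^{(AS)_x}$. Working over $\gf(2)$, define
$$
\Q=\{S:|S|\text{ even},\ AS\in\{0,\bone\}\},\qquad
\Q'=\{S:|S|\text{ even},\ AS+S\in\{0,\bone\}\}.
$$
These are the two extended binary quadratic residue codes of length $q+1$ \cite{vLM78}. We verify the classical properties that we need, so that this identification is never used. For $q\equiv1\pmod8$, the kernel of the affine part of $A$ already appears in the count of even-even partitions in \cite{LZ25}.

\begin{lemma}\label{lem-qr}
The following statements hold.
\begin{enumerate}
\item $A\bone=0$. If $|S|$ is even, then $AS\in\Q'$ and $AS+S\in\Q$.
\item The codes $\Q$ and $\Q'$ are equivalent and doubly transitive, and have dimension $(q+1)/2$.
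\item If $q\equiv7\pmod8$, all weights of $\Q$ are divisible by $4$. If $q\equiv1\pmod8$, then $\Q\cap\Q^\perp=\{0,\bone\}$.
\item Every nonzero weight of $\Q$ is the length of a self-dual GRS code over $\gf(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The product of $[x,y]$ over all $y\ne x$ equals $1$, so $A\bone=0$. Let $J$ be the all-one matrix. Over $\gf(2)$ we have $A^T=A$ if $q\equiv1\pmod4$, and $A^T=A+I+J$ otherwise. Hence $A^T\bone\in\{0,\bone\}$, and $A$ preserves the even weight code.

Over the integers, $H=J-I-2A$ is the Paley conference matrix, and $H^2=\chi(-1)qI$. Therefore
$$
4(A^2+A)=(\chi(-1)q-1)I-(q-1)J+2JA+2AJ.
$$
Apply both sides to a set $S$ of even size. We have $8\mid\chi(-1)q-1$, and the row sums of $A$ are even. So the right-hand side is a constant vector modulo $8$. Thus $(A^2+A)S\in\{0,\bone\}$ over $\gf(2)$, which proves 1).

2) Let $g\in\mathrm{GL}_2(q)$, and write $gv_x=\mu_xv_{gx}$. For $|S|$ even,
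$$
\psi_{gS}(gx)=\psi_S(x)\,\chi(\det g)^{|S\setminus\{x\}|}\prod_{y\in S}\chi(\mu_y).
$$
So $g$ preserves $\Q$ and $\Q'$ if $\det g$ is a square, and exchanges them otherwise. The group $\mathrm{PSL}_2(q)$ is doubly transitive on $\mathbb{P}$. By 1), $\Q+\Q'$ is the even weight code and $\Q\cap\Q'=\{0,\bone\}$. The dimension follows.

3) Let $S\in\Q$. If $q\equiv7\pmod8$, then $0=S^TAS\equiv\binom{|S|}{2}\pmod2$, so $4$ divides $|S|$. If $q\equiv1\pmod8$ and $T\in\Q'$, then $S^TT=S^TAT=(AS)^TT=0$. Hence $\Q^\perp=\Q'$.

4) For $S\in\Q$ the function $\psi_S$ is constant, so Lemma \ref{lem-crit} applies.
\end{proof}

The code $\Q$ also governs the top of the range of lengths.

\begin{theorem}\label{thm-top}
Let $d$ be the minimum distance of $\Q$. The greatest length $n\le q$ of a self-dual GRS code over $\gf(q)$ is $q+1-d$. Moreover, $d\ge\sqrt q$.
\end{theorem}

\begin{proof}
Since $\bone\in\Q$, the number $q+1-d$ is a weight of $\Q$, and so it is such a length. Conversely, let $|S|$ be even, let $\psi_S$ be constant on $S$, and suppose that $T=\mathbb{P}\setminus S$ is nonempty. As $AT=AS$, there is $b\in\gf(2)$ such that $W=AT+b\bone$ is contained in $T$. By Lemma \ref{lem-qr}, $W\in\Q'$ and $W+T\in\Q$. One of these two subsets of $T$ is nonempty. Hence $|T|\ge d$.

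Now let $S\in\Q$ have weight $d$, and let $f$ be the monic polynomial whose roots are the finite points of $S$. Then $\chi(f(x))$ is constant on $\gf(q)\setminus S$. Weil's bound \cite[Theorem 5.41]{LN97} gives $q-d\le(d-1)\sqrt q$, that is, $d\ge\sqrt q$.
\end{proof}

\section{The weights of doubly transitive codes of rate one half}\label{sec-weights}

In this section $\C$ runs through a sequence of doubly transitive binary linear codes. The coordinate set is $X$, the length $N=|X|$ tends to infinity, and $\dim(\C)/N\to1/2$. We assume that one of the following holds throughout the sequence.
\begin{itemize}
\item All weights are divisible by $4$. We then put $\Delta=4$.
\item All weights are even and $\dim(\C\cap\C^\perp)=o(N)$. We then put $\Delta=2$.
\end{itemize}
Fix $0<\epsilon<1/4$ and an integer $K\ge8/\epsilon$. Put
$$
p_0=\tfrac12-\epsilon,\qquad p_1=\tfrac12-\tfrac\epsilon2,\qquad p_2=\tfrac12-\tfrac\epsilon4.
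$$

The plan is to freeze almost half of the coordinates, which allows the mean weight to be placed anywhere in the required range. We then prove a local limit theorem for the weight of the remaining coordinates.

\subsection{Some general results on random shortening}

A nonzero word of $\C^\perp$ is called a \emph{check}. For $Z\subseteq X$, let $\C(Z)$ be the subcode of $\C$ that vanishes on $Z$. Its dual consists of the sums of a word of $\C^\perp$ and a subset of $Z$. In particular,
\begin{equation}\label{eq-free}
\text{if $I\subseteq Y$ meets no check contained in $Y$, then $\C(Y\setminus I)$ projects onto $\gf(2)^I$.}
\end{equation}
For $t\ge0$, let $E_t(Z)$ be the set of all $x$ that lie in a check $W$ with $|W\setminus(Z\cup\{x\})|\le t$. The set of coordinates on which $\C(Z)$ vanishes is $\overline Z=Z\cup E_0(Z)$. Two distinct coordinates $x,y\notin\overline Z$ are \emph{twins} if $W\setminus Z=\{x,y\}$ for some check $W$.

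Put $h(p)=\Pr[x\in E_0(Z_p)]$. This is a nondecreasing polynomial function of $p$, and it does not depend on $x$. Lemma \ref{lem-cap}, applied to $\C^\perp$, gives $h(p_2)\to0$. By Markov's inequality, for $p\le p_2$ we have $|E_0(Z_p)|=o(N)$ with probability $1-o(1)$.

\begin{lemma}\label{lem-clean}
There are $p=p(N)\in[p_0,p_1]$ and $t=t(N)\to\infty$ such that, with probability $1-o(1)$, the set $Z=Z_p$ satisfies $|Z|=pN+o(N)$ and $|E_t(Z)|=o(N)$, and has $o(N)$ pairs of twins.
\end{lemma}

\begin{proof}
By the mean value theorem, there is $p\in[p_0,p_1]$ with $h'(p)\le2h(p_1)/\epsilon=o(1)$. If $x$ and $y$ are twins, then $y$ is pivotal for the increasing event $x\in E_0(Z)$. By the Margulis--Russo formula, $h'(p)$ is the expected number of pivotal coordinates for this event. So the expected number of pairs of twins is at most $Nh'(p)=o(N)$.

Let $Z'$ be an independent copy of $Z_{\epsilon/4}$. If $x\in E_t(Z)$, then $x\in E_0(Z\cup Z')$ with conditional probability at least $(\epsilon/4)^t$. Since $p+\epsilon/4\le p_2$, we get
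$$
\E\,|E_t(Z)|\le(4/\epsilon)^t\,h(p_2)N.
$$
This is $o(N)$ if $t$ grows slowly enough. The inequalities of Markov and Chebyshev finish the proof.
\end{proof}

\begin{lemma}\label{lem-cover}
Fix $\delta>0$ and an integer $k\ge2$, and let $p=p(N)\ge0$ satisfy $p+\delta+1/k\le p_2$. With probability $1-o(1)$, the set $Z=Z_p$ has the following property. There are a set $I\subseteq X$ with $|I|\ge\delta N/3$ and subcodes $V_1,\ldots,V_k$ of $\C(Z)$ such that each $V_l$ projects onto $\gf(2)^I$, and $u_1*\cdots*u_k\subseteq I$ whenever $u_l\in V_l$ for all $l$.
\end{lemma}

\begin{proof}
Colour the coordinates outside $Z$ independently. Colour $0$ has probability $\delta$, and each of the colours $1,\ldots,k$ has probability $(1-\delta)/k$. Let $R_0,\ldots,R_k$ be the colour classes. For $l\ge1$, the set $Y_l=Z\cup R_0\cup R_l$ is distributed as $Z_{p'}$ for some $p'\le p_2$. Put
$$
I=R_0\setminus\bigcup_{l=1}^kE_0(Y_l),\qquad V_l=\C(Y_l\setminus I).
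$$
With probability $1-o(1)$ we have $|I|=(1-p)\delta N+o(N)\ge\delta N/3$. By (\ref{eq-free}), each $V_l$ projects onto $\gf(2)^I$. Every coordinate outside $I$ lies in some $Y_l\setminus I$, where $V_l$ vanishes.
\end{proof}

Let $\mathcal J$ be the set of integers $j$ with $2\Delta\le2^j\le2^{K-1}$. Write $r_j(Z)=r(\C(Z),\ldots,\C(Z))$, with $j$ arguments.

\begin{lemma}\label{lem-highrank}
There is a constant $\gamma>0$ such that, for all large $N$ and all $p\le p_1$,
$$
\Pr\big[\,r_j(Z_p)\ge\gamma N\text{ for all }j\in\mathcal J\,\big]\ge\gamma.
$$
\end{lemma}

\begin{proof}
We first show that $r_j(\emptyset)\ge\gamma_0N$ for all $j\in\mathcal J$, with a constant $\gamma_0>0$. The value $j=2$ occurs only if $\Delta=2$, and then Result 2 of Lemma \ref{lem-rank} applies. For $j\ge3$, use Lemma \ref{lem-cover} with $p=0$, $\delta=1/10$ and $k=3$. Since $\E(-1)^{b_1\cdots b_j}=1-2^{1-j}$ for independent uniform bits $b_l$, we get
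$$
r_j(\emptyset)\ge r(V_1,V_2,V_3,\ldots,V_3)=-|I|\log_2(1-2^{1-j}),\qquad|I|\ge N/30.
$$

Next fix an integer $L$ with $p_2(1-K^2/L)\ge p_1$. Give each element of $Y=Z_{p_2}$ an independent uniform label from $\{1,\ldots,L\}$. For a set $\Lambda$ of labels, let $Y_\Lambda$ consist of the elements of $Y$ whose labels are not in $\Lambda$.

By (\ref{eq-free}), each $z\in Y\setminus E_0(Y)$ is the only element of $Y$ in some codeword. That codeword lies in $\C(Y_{\{l\}})$, where $l$ is the label of $z$. Also $\C(Y)\subseteq\C(Y_{\{1\}})$. So $\sum_l\C(Y_{\{l\}})$ contains $\C(Y\cap E_0(Y))$, and we may write
$$
\C=U_0\oplus U_1\oplus\cdots\oplus U_L,\qquad\dim U_0\le|E_0(Y)|,\qquad U_l\subseteq\C(Y_{\{l\}})\ \text{ for }l\ge1.
$$
With probability $1-o(1)$ we have $\dim U_0=o(N)$. In that event the terms involving $U_0$ in Result 3 of Lemma \ref{lem-rank} are $o(N)$. Hence for each $j\in\mathcal J$ there are labels $l_1,\ldots,l_j\ge1$ with
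$$
r(U_{l_1},\ldots,U_{l_j})\ge\gamma_1N,\qquad\text{where }\gamma_1=\gamma_0/(2L^K).
$$
Let $\Lambda$ be the set of all labels chosen in this way. Then $|\Lambda|\le K^2$, and $r_j(Y_\Lambda)\ge\gamma_1N$ for all $j\in\mathcal J$.

There are at most $2^L$ possible sets $\Lambda$. So one fixed $\Lambda$ with $|\Lambda|\le K^2$ has this property with probability at least $2^{-L-1}$. For this $\Lambda$, the set $Y_\Lambda$ is distributed as $Z_{p'}$ for some $p'\ge p_1$. The ranks $r_j(Z)$ do not decrease when $Z$ shrinks. Thus $\gamma=\min\{\gamma_1,2^{-L-1}\}$ will do.
\end{proof}

\subsection{The occurrence of a prescribed weight}

Differencing has been used before to bound characteristic functions in local limit theorems, for instance for triangle counts in random graphs \cite{GK16}. Here it has to be combined with Lemma \ref{lem-highrank}, because the differences of order $K$ say nothing at certain dyadic frequencies.

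\begin{theorem}\label{thm-weights}
For all large $N$, every multiple $w$ of $\Delta$ with
$$
(1/4+\epsilon)N\le w\le(3/4-\epsilon)N
$$
is the weight of a codeword of $\C$.
\end{theorem}

\begin{proof}
Suppose not, and pass to a subsequence in which each code misses some such weight $w$. Take $p$ and $t\ge1$ from Lemma \ref{lem-clean}. We may assume that $p$ converges. For large $N$ we can fix a set $Z$ that satisfies the conclusion of Lemma \ref{lem-clean}, that of Lemma \ref{lem-cover} with $k=K$ and $\delta=1/K$, and $r_j(Z)\ge\gamma N$ for all $j\in\mathcal J$. Write $E_s=E_s(Z)$.

{\it Step 1: the mean.} We claim that no check $W\subseteq\overline Z$ contains a point $z\in Z\setminus E_1$. Suppose one does. Each $x\in W\setminus Z$ lies in a check $W_x\subseteq Z\cup\{x\}$, and $z\notin W_x$ because $z\notin E_1$. Then $W+\sum_xW_x$ is a check that lies in $Z$ and contains $z$. This contradicts $z\notin E_1$.

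By (\ref{eq-free}), every subset of $Z\setminus E_1$ is therefore of the form $c_0\cap\overline Z$ with $c_0\in\C$. Take a subset of size $m$, and let $c$ be uniform on $c_0+\C(Z)$. Each coordinate of $c$ outside $\overline Z$ is a uniform bit, so
$$
\E\,|c|=m+(N-|\overline Z|)/2.
$$
Both $|\overline Z|$ and $|Z\setminus E_1|$ equal $pN+o(N)$, and $p\ge1/2-\epsilon$. So we can choose $m$ such that $\E\,|c|$ is within $1/2$ of $w$.

Put $\phi(\theta)=\E\,e^{\ii\theta(|c|-w)}$. Since $\Delta$ divides $|c|-w$,
\begin{equation}\label{eq-inv}
\Pr[\,|c|=w\,]=\frac{\Delta}{2\pi}\int_{-\pi/\Delta}^{\pi/\Delta}\phi(\theta)\,d\theta.
\end{equation}
Let $\Theta$ be the set of integer multiples of $2\pi/2^{K-1}$, and let $M$ be a large constant.

{\it Step 2: frequencies near $0$.} Split the complement of $\overline Z$ into $B=E_t\setminus\overline Z$ and $G=X\setminus(Z\cup E_t)$. Two coordinates of $c$ in $B$ are independent unless they are twins. So $|c\cap B|$ has variance $o(N)$.

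By the definition of $E_t$, any $t$ coordinates of $c$ in $G$ are independent. Hence $|c\cap G|$ has the same first $t$ moments as a binomial variable with parameters $|G|=(1-p)N+o(N)$ and $1/2$. By the method of moments, $(|c|-w)/\sqrt N$ converges in distribution to a centred normal variable with variance $\sigma^2=\lim(1-p)/4>0$. Consequently,
\begin{equation}\label{eq-major}
\sqrt N\int_{|\theta|\le M/\sqrt N}\phi(\theta)\,d\theta\longrightarrow\int_{-M}^Me^{-\sigma^2s^2/2}\,ds.
\end{equation}

{\it Step 3: frequencies away from $\Theta$.} Apply Lemma \ref{lem-cs} with $a=0$ to the subcodes $V_1,\ldots,V_K$ of Lemma \ref{lem-cover}. Only coordinates in $I$ contribute, and the restrictions of $c,u_1,\ldots,u_K$ to $I$ are independent and uniform. Thus
$$
|\phi(\theta)|^{2^K}\le\Big(1-2^{-K}\big(1-\cos(2^{K-1}\theta)\big)\Big)^{|I|}.
$$
We have $|I|\ge N/(3K)$, and $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$. So there is $\kappa>0$, depending only on $K$, such that
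$$
|\phi(\theta)|\le\exp\big(-\kappa N\operatorname{dist}(\theta,\Theta)^2\big).
$$
The frequencies at distance more than $M/\sqrt N$ from $\Theta$ therefore contribute at most
\begin{equation}\label{eq-minor}
\frac{2^K}{\sqrt N}\int_M^\infty e^{-\kappa s^2}\,ds
\end{equation}
in absolute value to the integral in (\ref{eq-inv}).

{\it Step 4: frequencies near the other points of $\Theta$.} A nonzero point of $\Theta$ in $[-\pi/\Delta,\pi/\Delta]$ has the form $\theta_0=2\pi b/2^j$ with $b$ odd and $j\in\mathcal J$. Apply Lemma \ref{lem-cs} with $\theta=\theta_0$, $k=j$ and all $V_l=\C(Z)$. The exponential on its right-hand side equals $(-1)^{|u_1*\cdots*u_j|}$. Hence, for every $a$,
$$
\left|\E\,(-1)^{a\cdot c}e^{\ii\theta_0|c|}\right|\le2^{-r_j(Z)/2^j}\le2^{-\gamma N/2^K}.
$$
For real $\eta$,
$$
e^{\ii\eta|c|}=\prod_{x\in X}e^{\ii\eta/2}\Big(\cos\frac\eta2-\ii(-1)^{c_x}\sin\frac\eta2\Big).
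$$
This is a linear combination of the functions $(-1)^{a\cdot c}$, and the absolute values of its coefficients sum to at most $e^{|\eta|N/2}$. For $|\eta|\le M/\sqrt N$ we obtain
$$
|\phi(\theta_0+\eta)|\le e^{M\sqrt N/2}\,2^{-\gamma N/2^K}.
$$
These frequencies thus contribute $o(1/\sqrt N)$.

Combining Step 4 with (\ref{eq-inv}), (\ref{eq-major}) and (\ref{eq-minor}) gives
$$
\liminf\sqrt N\,\Pr[\,|c|=w\,]\ge\frac\Delta{2\pi}\left(\int_{-M}^Me^{-\sigma^2s^2/2}\,ds-2^K\int_M^\infty e^{-\kappa s^2}\,ds\right).
$$
The right-hand side is positive for large $M$. This contradicts the choice of $w$.
\end{proof}

\section{The lengths of self-dual MDS codes}\label{sec-lengths}

\subsection{The case $q\equiv\pm1\pmod8$}

\begin{theorem}\label{thm-main}
For every $\epsilon>0$ there is $q_0$ with the following property. If $q\ge q_0$ is a prime power with $q\equiv\pm1\pmod8$, then for every admissible $n$ with
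$$
(1/4+\epsilon)q\le n\le(3/4-\epsilon)q
$$
there is a self-dual $[n,n/2,n/2+1]$ GRS code over $\gf(q)$.
\end{theorem}

\begin{proof}
We may assume that $\epsilon\le1/4$. By Lemma \ref{lem-qr}, the codes $\Q$ satisfy the hypotheses of Section \ref{sec-weights}, with $\Delta=2$ for $q\equiv1\pmod8$ and $\Delta=4$ for $q\equiv7\pmod8$. In both cases the admissible lengths are the multiples of $\Delta$. Apply Theorem \ref{thm-weights}, with $\epsilon/2$ in place of $\epsilon$, to each of the two sequences. It shows that $n$ is a weight of $\Q$ once $q$ is large. Now use Result 4 of Lemma \ref{lem-qr}.
\end{proof}

\subsection{The case $q=\ell^2$}

Let $q=\ell^2$ be odd. All elements of $\gf(\ell)$ are squares in $\gf(q)$. A \emph{square line} is a set $u_0+\gf(\ell)\omega$, where $u_0\in\gf(q)$ and $\omega$ is a nonzero square. Unions of parallel lines were used as evaluation sets in \cite{JX17}, and combinations of several families of cosets in \cite{HFF21,WLZ22,MFFZG25}. What is added here is exact control of the number of points common to three families.

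\begin{lemma}\label{lem-lines}
If $S$ is a symmetric difference of square lines, then $\psi_S$ is constant on $S$.
\end{lemma}

\begin{proof}
Let $\Lambda=u_0+\gf(\ell)\omega$ be a square line, and let $u=u_0+z\omega$ with $z\in\gf(q)$. If $z\in\gf(\ell)$, then $\psi_\Lambda(u)=1$. Otherwise $\psi_\Lambda(u)=\chi(z^\ell-z)$. The elements $z^\ell-z$ lie in the one-dimensional $\gf(\ell)$-space $\{y:y^\ell=-y\}$, and $\chi$ takes a single value $\tau$ on its nonzero elements.

Let $S$ be the sum of $j$ square lines. Each $u\in S$ lies on an odd number of them, so $\psi_S(u)=\tau^{j-1}$.
\end{proof}

\begin{lemma}\label{lem-sums}
Let $\ell\ge100$ and $a=\lfloor\sqrt\ell\rfloor$. There are $Y_1,Y_2\subseteq\gf(\ell)$ of sizes $a$ and $a+1$ with the following property. For all integers $b$ and $m$ with $3a\le b\le\ell-3a$ and $0\le m\le a(a+1)$, some set $Y_3\subseteq\gf(\ell)$ of size $b$ satisfies
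$$
|\{(x,y)\in Y_1\times Y_2:x+y\in Y_3\}|=m.
$$
\end{lemma}

\begin{proof}
In this proof $+$ is the addition of $\gf(\ell)$. Let $\ell=\rho^e$ with $\rho$ prime. Identify $\gf(\ell)$ additively with the vectors of digits $(x_0,\ldots,x_{e-1})$ modulo $\rho$, and number each vector by the integer $\sum_ix_i\rho^i$. Let $Y_1$ consist of the elements numbered $0,\ldots,a-1$. The number of a sum is at most the sum of the numbers, so $|Y_1+Y_1|\le2a-1$.

Let $\rho^j\le a<\rho^{j+1}$ and $f=\lceil a/\rho^j\rceil$. On $Y_1$ the digit $x_j$ lies in $\{0,\ldots,f-1\}$ and the higher digits vanish. Hence
$$
|Y_1+Y_1-Y_1|\le(3f-2)\rho^j<4a<\ell.
$$
Choose $y_0\notin Y_1+Y_1-Y_1$ and put $Y_2=Y_1\cup\{y_0\}$.

Let $\nu(z)$ be the number of pairs $(x,y)\in Y_1\times Y_2$ with $x+y=z$. Then $\nu(z)\le a$, the values of $\nu$ sum to $a(a+1)$, and the support of $\nu$ has fewer than $3a$ elements. Moreover, $\nu=1$ on the $a$ elements of $Y_1+y_0$.

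Take the other elements of the support one at a time. Each raises the sum of $\nu$ by at most $a$, and the elements of $Y_1+y_0$ fill the gaps. So $\nu$ has sum exactly $m$ on some subset of its support. This subset has at most $b$ elements, and $\nu$ has at least $\ell-3a\ge b$ zeros. Adding zeros of $\nu$ brings its size up to $b$.
\end{proof}

\begin{theorem}\label{thm-square}
Let $q$ be an odd prime power that is a square. For every even $n$ with
$$
5q^{3/4}\le n\le q-5q^{3/4}
$$
there is a self-dual $[n,n/2,n/2+1]$ GRS code over $\gf(q)$.
\end{theorem}

\begin{proof}
Let $q=\ell^2$. The range is empty unless $\ell\ge100$, which we assume. The nonzero squares fill $(\ell+1)/2\ge3$ one-dimensional $\gf(\ell)$-subspaces. Choose generators of three of them, and scale them by elements of $\gf(\ell)^*$ so that they become $\omega_1$, $\omega_2$ and $\omega_1-\omega_2$. Write the elements of $\gf(q)$ as $x\omega_1+y\omega_2$. A set on which one of $x$, $y$ and $x+y$ takes a given value is then a square line.

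With the notation of Lemma \ref{lem-sums}, let $S$ be the set of points at which an odd number of the conditions
$$
x\in Y_1,\qquad y\in Y_2,\qquad x+y\in Y_3
$$
hold. By Lemmas \ref{lem-lines} and \ref{lem-crit}, it is enough to arrange that $|S|=n$. Inclusion and exclusion give $|S|=w_b+4m$, where
$$
w_b=(2a+1)\ell-2a(a+1)+bD,\qquad D=\ell-4a-2.
$$
Since $10a\le\ell\le a^2+2a$, the number $D$ is odd and $0<D<a(a+1)$. Direct computation shows that
\begin{align*}
w_{3a+3}&=(5a+4)\ell-(a+1)(14a+6)<5a\ell\le5q^{3/4},\\
w_{\ell-3a-3}+4a(a+1)&=q-w_{3a+3}>q-5q^{3/4}.
\end{align*}

As $D$ is odd, the condition $w_b\equiv n\pmod4$ defines one residue class of $b$ modulo $4$. Let $b$ be the greatest member of this class in $[3a,\ell-3a]$ with $w_b\le n$. It exists by the first line above. If $b+4\le\ell-3a$, then $n-w_b<4D<4a(a+1)$. Otherwise $b\ge\ell-3a-3$, and the second line gives $n-w_b<4a(a+1)$. In both cases $m=(n-w_b)/4$ is allowed in Lemma \ref{lem-sums}.
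\end{proof}

\begin{corollary}\label{cor-all}
For every odd square $q$, self-dual MDS codes over $\gf(q)$ exist for all but at most $5q^{3/4}+2$ of the $(q+1)/2$ even lengths up to $q+1$.
\end{corollary}

\begin{proof}
Theorem \ref{thm-square} supplies at least $(q-10q^{3/4})/2-1$ lengths.
\end{proof}

\begin{example}
Let $q=101^2$, so that $a=10$. Take
$$
Y_1=\{0,\ldots,9\},\qquad Y_2=Y_1\cup\{50\},\qquad Y_3=\{7,8,9,10,50,51\}\cup\{60,\ldots,86\}.
$$
Then $b=33$, $w_b=3848$ and $m=8+9+10+9+1+1=38$. The resulting code is a self-dual $[4000,2000,2001]$ code over $\gf(101^2)$.
\end{example}

\section{Summary and final remarks}\label{sec-final}

This paper has three contributions.
\begin{itemize}
\item For large $q\equiv\pm1\pmod8$, every admissible length between $(1/4+\epsilon)q$ and $(3/4-\epsilon)q$ belongs to a self-dual MDS code (Theorem \ref{thm-main}). Asymptotically this is half of all admissible lengths up to $q+1$. The underlying Theorem \ref{thm-weights} applies to other doubly transitive codes as well.
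\item For square $q$, the existence problem is solved explicitly for a proportion $1-O(q^{-1/4})$ of the lengths (Theorem \ref{thm-square} and Corollary \ref{cor-all}).
\item For $q\equiv\pm1\pmod8$, the longest self-dual GRS code of length at most $q$ is determined by the minimum distance of the extended quadratic residue code (Theorem \ref{thm-top}). In particular, the term $5q^{3/4}$ at the upper end of Theorem \ref{thm-square} cannot be replaced by $o(q^{1/2})$.
\end{itemize}

The length problem is not solved in full. Theorem \ref{thm-main} is not constructive, and we have not computed $q_0$. Corollary \ref{cor-all} improves on the percentages tabulated in \cite{MFFZG25} only for large fields, passing $85\%$ when $\sqrt q$ is about $4500$. For $q\equiv\pm3\pmod8$ there is no binary quadratic residue code, and our method gives nothing. Theorem \ref{thm-top} does not concern MDS codes that are not GRS.

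By Theorem \ref{thm-top}, replacing $3/4$ by $1$ in Theorem \ref{thm-main} would prove that binary quadratic residue codes are asymptotically bad. Whether they are is a well-known open question. It would be interesting to know how far beyond $3/4$ one can go over prime fields.

\end{document}
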